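\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Xnr}{X_{n,r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title{Unique completion of finite unit norm tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

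\begin{document}
\begin{abstract}
We determine which sets of entries identify a generic unit norm tight frame of $r$ vectors in $\RR^n$, for every $n\ge3$ and every $r\ge 22n$. The completion is unique exactly when the bipartite graph of known entries is connected and the unknown entries satisfy one strict inequality for each of a family of Ferrers diagrams. The answer is the same for real and complex completions, so it classifies the birational coordinate projections of the funtf variety. The corresponding weak inequalities decide whether the number of completions is finite. A lower bound on $r$ that is linear in $n$ cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{finite unit norm tight frame}, or \emph{funtf}, is a real point of the variety
\[
\Xnr=\Bigl\{W\in\CC^{n\times r}: WW^T=\tfrac rn\Id_n,\ \ w_j^Tw_j=1\text{ for } j=1,\dots,r\Bigr\},
\]
where $w_j$ is the $j$th column of $W$. For $E\subseteq[n]\times[r]$, let $\pi_E:\Xnr\to\CC^E$ record the entries in positions $E$. The points of a fiber of $\pi_E$ are the \emph{completions} of a partial matrix. This paper gives a combinatorial criterion, valid in every dimension $n\ge 3$ once $r\ge22n$, for a generic funtf to be the only completion of its entries in $E$.

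The rest of this section reviews earlier work. Section~\ref{sec:stress} develops what we need about stresses of quadratic maps. Section~\ref{sec:setup} fixes notation and states the main result (Theorem~\ref{thm:main}). Section~\ref{sec:free} solves the analogous problem for a generic matrix (Theorem~\ref{thm:free}), and Section~\ref{sec:tight} carries that solution over to tight frames. Section~\ref{sec:degree} works out the case $n=3$ and finds the least number of entries that identify a long frame.

\subsection{Finite completion}
Unit norm tight frames are used in signal processing because they withstand noise and erasures \cite{CK,GKK}. The dimension of the space of funtfs was found in \cite{DS} and its irreducibility was proved in \cite{CMS}; see also \cite{ORS}.

Bernstein, Farnsworth and Rodriguez \cite{BFR} asked which partial matrices have completions, and how many. They found the bases of the algebraic matroid of $X_{3,r}$, computed the degrees of the corresponding projections numerically, and gave necessary conditions on bases for $n\ge4$. Li \cite{Li} recently found the dimension of the generic fiber of $\pi_E$ when $n\ge4$, $r\ge\binom{n+1}2-1$, and every incomplete column lacks exactly two entries.

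\subsection{Unique completion}
To recover a damaged frame, one needs more than a finite list of candidates. We therefore study the following case of the counting problem of \cite[Problem 1.2]{BFR}.

\begin{problem}\label{pr:unique}
For which $E$ is a generic funtf the only completion of its entries in $E$?
\end{problem}

To our knowledge this was open even for $n=3$. It is related to finite completion as global rigidity of frameworks is related to local rigidity. Hendrickson \cite{Hen} gave necessary combinatorial conditions for generic global rigidity, and Jackson and Jord\'an \cite{JJ} proved them sufficient in the plane. Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT} gave an algebraic criterion in all dimensions, in terms of stress matrices. For related methods in low-rank completion and other identifiability problems, see \cite{SC,JJT,CMNT}.

We attach to the graph of unknown entries an integer $\eps$, defined by counting rows and cycles inside Ferrers diagrams. For $r\ge 22n$ we prove that the completion is unique if and only if $\eps<0$ and the graph of known entries is connected. These conditions are necessary for all $r\ge n+2$. The proof also shows, for $r\ge22n$, that the generic fiber has dimension $\max(\eps,0)$.

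We borrow three ideas from rigidity theory. They are Connelly's observation that equivalent generic frameworks share their stresses \cite{Con}, the use of contact loci and of mod two degree in \cite{GHT}, and the averaging of two equivalent frameworks (see \cite{CW}). The passage from stresses to a combinatorial count rests on a second order identity, Lemma~\ref{lem:stress}(4), in the spirit of the local differential geometry of \cite{GH}.

\section{The basics of stresses}\label{sec:stress}
Throughout, $\langle\cdot,\cdot\rangle$ is the standard bilinear form, with no complex conjugation. A point of an irreducible variety is \emph{generic} over a countable field if it lies on no proper subvariety defined over that field. If no field is named, it is $\overline\QQ$. An algebraic property defined over $\QQ$ holds at all generic points, real or complex, or at none.

Let $F$ be a symmetric bilinear map with rational coefficients from $\RR^N\times\RR^N$ to a finite dimensional real vector space. Write $F(Y)=F(Y,Y)$. When an argument of $F$ is a subspace, we mean the span of the values. A linear functional $\sigma$ on the target defines a symmetric operator $Q_\sigma$ by $\langle Q_\sigma Y,Z\rangle=\sigma(F(Y,Z))$. Fix a coordinate subspace $M\subseteq\RR^N$, which holds the unknown coordinates.

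\begin{defn}
A \emph{twin} of $W$ is a point $W'\ne W$ of $\CC^N$ with $F(W')=F(W)$ and $W-W'\in M\otimes\CC$. A \emph{flex} of $W$ is a vector $Y\in M$ with $F(W,Y)=0$. A \emph{stress} of $W$ is a functional $\sigma$ with $Q_\sigma W\perp M$. For complex $W$ we allow complex flexes and stresses.
\end{defn}

Let $W\in\RR^N$ be generic. Together with its twins it forms a generic fiber of the map $\phi(Y)=(F(Y),Y\bmod M)$. This fiber has pure dimension equal to the dimension of the space of flexes.

The pairs consisting of a point and one of its stresses form a vector bundle $\mathcal B$ over a Zariski open subset of $\RR^N$. Let $\sigma$ be a real stress of $W$ that is generic over $\QQ(W)$. Then $(W,\sigma)$ is a generic point of $\mathcal B$, so the rank of $Q_\sigma$ is constant on $\mathcal B$ near this point. The tangent space there is
\[
\cT=\{(B,\tau): Q_\tau W+Q_\sigma B\perp M\},
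\]
and it projects onto $\RR^N$. Define
\begin{align*}
J&=\ker Q_\sigma, & K&=\{Y\in M\cap J: F(W,Y)\in F(J,J)\},\\
\Theta&=\{Q_\tau|_J:(B,\tau)\in\cT\}, & U&=\{B: (B,\tau)\in\cT\text{ for some $\tau$ with }Q_\tau|_J=0\}.
\end{align*}

\begin{lemma}\label{lem:stress}
With this notation the following hold.
\begin{enumerate}
\item If $(B,\tau)\in\cT$, then $\tau$ vanishes on $F(J,J)$.
\item $F(W,K)=F(J,J)$.
\item Every flex lies in $K$, and $W-W'\in K\otimes\CC$ for every twin $W'$.
\item $\theta Y\perp U$ for all $\theta\in\Theta$ and $Y\in K$. If $Y_0\in K$ and $\theta\mapsto\theta Y_0$ is injective on $\Theta$, then $U^\perp=\Theta Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a curve $(W(t),\sigma(t))$ in $\mathcal B$ with velocity $(B,\tau)$. By constancy of rank, each $Z\in J$ extends to a smooth curve $Z(t)\in\ker Q_{\sigma(t)}$. Differentiating $\langle Q_{\sigma(t)}Z(t),Z(t)\rangle=0$ gives $\tau(F(Z))=0$.

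(2) Suppose $\tau$ vanishes on $F(W,M\cap J)$. Then $Q_\tau W\in(M\cap J)^\perp=M^\perp+\operatorname{im}Q_\sigma$, so $(B,\tau)\in\cT$ for some $B$. By (1), $\tau$ vanishes on $F(J,J)$. Hence $F(J,J)\subseteq F(W,M\cap J)$.

(3) If $Y$ is a flex, then $0=\langle Q_\tau W+Q_\sigma B,Y\rangle=\langle B,Q_\sigma Y\rangle$ for all $(B,\tau)\in\cT$. So $Y\in J$, and hence $Y\in K$.

Let $W'$ be a twin. The covector $(\sigma,-2Q_\sigma W)$ annihilates the image of $d\phi_W$. As $W$ is generic, this image is the tangent space of $\overline{\phi(\CC^N)}$ at $\phi(W)$, so it contains the image of $d\phi_{W'}$. Thus $Q_\sigma W'=Q_\sigma W$. The difference $Y=W-W'$ therefore lies in $J\otimes\CC$, and it satisfies $2F(W,Y)=F(Y)$.

(4) Let $(B,\tau),(B',\tau')\in\cT$ with $Q_{\tau'}|_J=0$. Choose a smooth family of stresses $\sigma(s,t)$ of $W+sB+tB'$ with value $\sigma$ and partial derivatives $\tau,\tau'$ at the origin. Let $\omega$ be its mixed partial derivative there. Extend $Z\in J$ to $Z(s)\in\ker Q_{\sigma(s,0)}$. The proof of (1) shows that $\partial_t\sigma(s,0)$ vanishes on $F(Z(s))$ for small $s$. Differentiating in $s$ gives
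\[
\omega(F(Z))=-2\langle Q_{\tau'}Z,\dot Z(0)\rangle=0.
\]
So $\omega$ vanishes on $F(J,J)$. For $Y\in K$, the mixed derivative of the identity $\langle Q_{\sigma(s,t)}(W+sB+tB'),Y\rangle=0$ is
\[
\omega(F(W,Y))+\langle B,Q_{\tau'}Y\rangle+\langle B',Q_\tau Y\rangle=0.
\]
The first two terms vanish, and hence so does the third. Finally, $U$ has codimension at most $\dim\Theta$ because $\cT$ projects onto $\RR^N$. This gives the last assertion.
\end{proof}

Real twins will come from the following form of the degree argument of \cite{GHT}.

\begin{lemma}\label{lem:parity}
Let $\psi:\RR^m\to\RR^m$ be smooth, proper and not surjective. If $\psi(0)=0$ and $d\psi_0$ is invertible, then $\psi$ has another zero.
\end{lemma}
\begin{proof}
Otherwise $0$ is a regular value with one preimage. Then $\psi$ has odd degree, so it is surjective.
\end{proof}

\section{From funtf completion to Ferrers diagrams}\label{sec:setup}
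As in \cite{BFR}, let $G_E$ be the bipartite graph on the rows and columns whose edges are the \emph{unknown} positions. We identify such graphs with their edge sets. We call $E$ \emph{connected} if the known positions form a connected graph on all $n+r$ vertices.

Suppose $H\subseteq[n]\times[r]$ meets $a(H)$ rows and $b(H)$ columns, and has $c(H)$ components, not counting isolated vertices. Its cycle rank is $\beta(H)=|H|-a(H)-b(H)+c(H)$. Put
\[
\nu(H)=a(H)+\beta(H)=|H|-b(H)+c(H).
\]
The first expression shows that $\nu$ is monotone under inclusion.

\begin{defn}
A set $\lambda\subseteq[n]\times[r]$ is a \emph{Ferrers diagram} if, after permuting rows and columns, it equals $\{(i,j):j\le\lambda_i\}$ with $\lambda_1\ge\dots\ge\lambda_n\ge\lambda_{n+1}=0$. Its \emph{corners} are the cells $(i,\lambda_i)$ with $\lambda_i>\lambda_{i+1}$. It is \emph{admissible} if it is nonempty and $i+\lambda_i>n$ at every corner. Put
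\[
\rho(\lambda)=\sum_{i=1}^n\min(\lambda_i,\,n+1-i),\qquad
\eps(G)=\max_{\lambda\text{ admissible}}\bigl(\nu(G\cap\lambda)-\rho(\lambda)\bigr).
\]
\end{defn}

Here is our answer to Problem~\ref{pr:unique}. It is proved in Section~\ref{ss:proof}.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $r\ge\min\{22n,\binom{n+1}2+2n+1\}$. Let $E\subseteq[n]\times[r]$, and let $W$ be a generic real point of $\Xnr$. The following are equivalent.
\begin{enumerate}
\item[(a)] $W$ is the only complex completion of $\pi_E(W)$; that is, $\pi_E$ is birational onto its image.
\item[(b)] $W$ is the only real completion of $\pi_E(W)$.
\item[(c)] $E$ is connected and $\eps(G_E)<0$.
\end{enumerate}
Moreover, the fiber of $\pi_E$ through $W$ has dimension $\max(\eps(G_E),0)$.

For every $r\ge n+2$, condition {\rm(b)} implies {\rm(c)}, and all the conclusions hold if $E$ contains $n+1$ complete columns.
\end{thm}

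We have not optimized the constant $22$. The next example, a variant of the rotation obstruction in \cite{Li}, shows that the threshold cannot go below $2n-1$ when $n\ge4$.

\begin{example}
Let $n+2\le r\le 2n-2$ and $G_E=\{1,2\}\times\{2,\dots,r\}$. Then $E$ is connected. Let $\lambda$ be admissible, so that $\rho(\lambda)\ge n$, and suppose $G_E\cap\lambda$ has $m$ columns with two cells. If $m\le1$, then $\nu(G_E\cap\lambda)\le2$. Otherwise $\nu(G_E\cap\lambda)=m+1<\min(2m,2n-1)\le\rho(\lambda)$. So (c) holds. Yet reflecting the first two coordinates across the line through $(w_{11},w_{21})$ gives a second real completion.
\end{example}

We use the following known facts; see \cite[Theorem 4.3]{DS}, \cite[Theorems 1.4 and 1.6]{CMS} and \cite[Theorem 2.1]{ORS}.

\begin{thm}\label{thm:known}
For $r\ge n+2>4$, the variety $\Xnr$ is irreducible of dimension $nr-\binom{n+1}2-r+1$, and its real points are Zariski dense. Any $n$ columns of a generic point are linearly independent.
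\end{thm}

We apply Section~\ref{sec:stress} to $n\times r$ matrices, with $M=\RR^G$ the space of matrices supported on a graph $G$. The two main bilinear maps are
\[
F_0(Y,Z)=\tfrac12(YZ^T+ZY^T),\qquad F(Y,Z)=\bigl(F_0(Y,Z),\,(\langle y_j,z_j\rangle)_{j\in[r]}\bigr).
\]
Twins, flexes and stresses refer to $F$ unless we say otherwise. For $W\in\Xnr$ and $G=G_E$, the twins of $W$ are the other completions of $\pi_E(W)$.

We write a functional on the target of $F$ as $\sigma=(S,\mu)$, with $S$ symmetric and $\sigma(P,d)=\tr(SP)-\sum_j\mu_jd_j$. Then $Q_\sigma Y$ has columns $(S-\mu_j)y_j$. A stress for $F_0$ is a symmetric matrix $S$ such that $SW$ vanishes on $G$. For $C\subseteq[r]$, let
\[
\cP_C=\Bigl\{(P,d): P=P^T,\ d_j=0\text{ for }j\notin C,\ \tr P=\sum\nolimits_j d_j\Bigr\}.
\]

\begin{lemma}\label{lem:columns}
Let $r\ge n+2>4$ and let $W\in\Xnr$ be generic. Then $T_W\Xnr=\ker F(W,\cdot)$. Any $r-n-1$ columns of $W$ form a generic point of a product of unit spheres.
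\end{lemma}
\begin{proof}
Let $|C|\ge n+1$. By Theorem~\ref{thm:known}, a matrix with all $w_j$, $j\in C$, as eigenvectors is scalar. Dually, $F(W,\cdot)$ maps the matrices supported on the columns $C$ onto $\cP_C$. Taking $C=[r]$ gives the first claim. It also follows that $T_W\Xnr$ projects onto $\prod_{j\notin C}w_j^\perp$, which gives the second.
\end{proof}

\section{Completing a generic matrix}\label{sec:free}
In this section $W$ is a generic point of $\RR^{n\times r}$. Call a graph $H$ \emph{mobile} if it is the union of the supports of $W-W'$ over the twins $W'$ of $W$ for $M=\RR^H$. Write $f(H)$ for the dimension of the space of flexes, and put $\rk_0(H)=\dim F_0(W,\RR^H)$. We compute both numbers for mobile graphs.

\subsection{Ferrers diagrams}
\begin{lemma}\label{lem:rho}
Every Ferrers diagram satisfies $\rk_0(\lambda)=\rho(\lambda)$.
\end{lemma}
\begin{proof}
By genericity there is a basis $v_1,\dots,v_n$ whose first $i$ vectors span the same space as $e_1,\dots,e_i$, and whose last $j$ vectors span the same space as $w_1,\dots,w_j$, for all $i,j\le n$. So $F_0(W,\RR^\lambda)$ is spanned by the symmetric products $v_iv_k$ with $k\ge n+1-\lambda_i$. If such a pair has $k<i$, then also $i\ge n+1-\lambda_k$. It thus suffices to count the pairs with $k\ge i$, and there are $\rho(\lambda)$ of them.
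\end{proof}

\begin{prop}\label{prop:ferrers}
A nonempty mobile graph $H$ lies in an admissible Ferrers diagram $\lambda$ with $\rk_0(H)=\rho(\lambda)$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:stress} to $F_0$ and $\RR^H$. Let $S$ be the generic stress and $L=\ker S$. Then $J$ consists of the matrices with columns in $L$, and $F_0(J,J)=\Sym^2L$. Elements of $\Theta$ are maps $L\to\RR^n$, acting on each column. Twins for $F$ are twins for $F_0$, so $H$ is the union of the supports of the elements of $K$.

For $Y\in K$, let $N_Y$ be the restriction of $YW^T$ to $L$. It is an endomorphism of $L$. By Lemma~\ref{lem:stress}(2),
\begin{equation}\label{eq:allforms}
\text{every quadratic form on $L$ equals $\langle z,N_Yz\rangle$ for some $Y\in K$.}
\end{equation}
Choose $Y_0$ giving the form $\langle z,z\rangle$. Then $N_0=N_{Y_0}$ is invertible, so the columns of $Y_0$ span $L$. By Lemma~\ref{lem:stress}(4), for $\theta\in\Theta$ and $Y\in K$ we have $\theta Y=\theta'Y_0$ with $\theta'\in\Theta$. Multiplying by $W^T$ shows that
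\[
\Theta A_Y\subseteq\Theta,\qquad\text{where }A_Y=N_YN_0^{-1}.
\]
Hence each of the subspaces
\[
L_j=\{x\in L:\langle\theta x,w_j\rangle=0\text{ for all }\theta\in\Theta\},\qquad j\in[r],
\]
is invariant under every $A_Y$.

Let $\lambda'$ be the set of $(i,j)$ such that $x_i\ne0$ for some $x\in L_j$. Since $(w_je_j^T,0)\in\cT$, Lemma~\ref{lem:stress}(4) puts the $j$th column of every $Y\in K$ in $L_j$. So $H\subseteq\lambda'$. For $D=e_ie_i^T$ we have $(-DW,SD+DS)\in\cT$, and therefore $SD|_L\in\Theta$. This gives $x_i(SW)_{ij}=0$ for $x\in L_j$, so $SW$ vanishes on $\lambda'$. As $S$ is generic, $H$ and $\lambda'$ have the same stresses for $F_0$. Thus $\rk_0(H)=\rk_0(\lambda')$.

\emph{The subspaces $L_j$ form a chain.} Suppose instead that $L_1$ and $L_2$ are incomparable, and extend scalars to $\CC$. Put $L_0=L_1\cap L_2$ and $u_k=\dim L_k/L_0\ge1$ for $k=1,2$. The space
\[
\{z\in L: z\perp L_0,\ N_0z\in L_1+L_2\}
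\]
contains a subspace $R$ of dimension $u=u_1+u_2$. For $z\in R$, write $N_0z\equiv p_1(z)+p_2(z)$ modulo $L_0$, with $p_k(z)\in L_k/L_0$. For $z,z'\in R$ we get
\[
\langle z,N_Yz'\rangle=\langle z,A_Yp_1(z')\rangle+\langle z,A_Yp_2(z')\rangle .
\]
The $k$th summand vanishes if $z\in R\cap L_k^\perp$ or $z'\in\ker p_k$. Both of these subspaces have codimension at most $u_k$ in $R$.

Some two-dimensional subspace $\Pi\subseteq R$ meets all four subspaces nontrivially. Indeed, Pieri's rule shows that the product of special Schubert classes $s_{u_1-1}^2s_{u_2-1}^2$ on $\mathrm{Gr}(2,u)$ is at least $s_{u-2}^2=1$. On $\Pi$, each summand is a multiple of a product of two linear forms that do not depend on $Y$. So the forms $\langle z,N_Yz\rangle$ span at most two of the three dimensions of quadratic forms on $\Pi$. This contradicts \eqref{eq:allforms}.

It follows that $\lambda'$ is a Ferrers diagram. Order rows and columns accordingly, and let $\lambda\subseteq\lambda'$ be the smallest diagram for these orders that contains $H$. Then $\rk_0(H)=\rho(\lambda)$, and every corner of $\lambda$ lies in $H$.

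\emph{The diagram $\lambda$ is admissible.} Suppose $(a,b)$ is a corner with $a+b\le n$. For a twin $W'$, let $V,V'$ be the submatrices of $W,W'$ on rows $a,\dots,n$ and columns $1,\dots,b$. The remaining entries of these rows agree, so $VV^T=V'V'^T$. This matrix has rank $b$, so $V$ and $V'$ have the same column space. The last column of $V-V'$ is thus of the form $Vz$. Its last $n-a\ge b$ entries vanish, so $z=0$ by genericity. No twin changes the entry $(a,b)$, which contradicts mobility.
\end{proof}

\subsection{Graph connectivity}
Each component of a graph $H$ gives a stress $(D,\mu)$, where $D$ is the diagonal indicator matrix of its rows and $\mu$ is the indicator vector of its columns. Also, $\mu_j$ is unconstrained if $H$ misses column $j$. So the stresses for which $\mu$ is constant on the columns of each component form a space of dimension
\[
\tbinom{n+1}2-\rk_0(H)+c(H)+r-b(H).
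\]
The space of all stresses has dimension $\binom{n+1}2+r-|H|+f(H)$. Therefore
\begin{equation}\label{eq:lower}
f(H)\ge\nu(H)-\rk_0(H).
\end{equation}

\begin{prop}\label{prop:components}
Equality holds in \eqref{eq:lower} if $H$ is mobile.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:stress} to $F$ and $\RR^H$, with generic stress $\sigma=(S,\mu)$. We must show that $\mu$ is constant on the columns of each component of $H$.

Let $A$ be the set of eigenvalues of $S$ that occur among the $\mu_j$. For $\alpha\in A$, let $V_\alpha$ be the eigenspace and $P_\alpha$ the orthogonal projection onto it. Put
\[
I_\alpha=\{i:P_\alpha e_i\ne0\},\qquad C_\alpha=\{j:\mu_j=\alpha\},\qquad L=\bigoplus_{\alpha\in A}V_\alpha.
\]
Then $J=\bigoplus_\alpha V_\alpha\otimes\RR^{C_\alpha}$, and mobility gives $H\subseteq\bigcup_\alpha I_\alpha\times C_\alpha$. So it suffices to prove that the sets $I_\alpha$ are disjoint. Let $\Gamma$ be the graph on $A$ that joins distinct $\alpha,\gamma$ when $I_\alpha\cap I_\gamma\ne\emptyset$. Suppose $\Gamma$ has an edge, and let $\kappa$ be its number of components, counting isolated vertices.

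By Lemma~\ref{lem:stress}(2), some $Y_0\in K$ has $F_0(W,Y_0)=\sum_\alpha P_\alpha$. The columns of $Y_0$ then span $L$, and the columns of $WY_0^T$ lie in $L$. Let $(B,\tau)\in\cT$ with $\tau=(\dot S,\dot\mu)$. By Lemma~\ref{lem:stress}(1), we have $\langle v,\dot Sv\rangle=\dot\mu_j\langle v,v\rangle$ for $v\in V_\alpha$ and $j\in C_\alpha$. So $\dot\mu$ takes a single value $\delta_\alpha(\tau)$ on $C_\alpha$. The operator $Q_\tau$ acts on $J$ as left multiplication by $\theta=\sum_\alpha(\dot S-\delta_\alpha(\tau))P_\alpha$, and we identify $\Theta$ with the space of these matrices. They satisfy
\begin{equation}\label{eq:symm}
P_\gamma\theta P_\alpha=(P_\alpha\theta P_\gamma)^T\qquad(\alpha\ne\gamma).
\end{equation}
Lemma~\ref{lem:stress}(4) gives $U^\perp=\Theta Y_0$.

Let $U_0\subseteq U$ be the set of $B$ such that $(B,\tau)\in\cT$ for some $\tau$ with $Q_\tau|_J=0$ and $\delta(\tau)=0$. Each component $A'$ of $\Gamma$ gives a stress, formed from the indicators of $\bigcup_{A'}I_\alpha$ and $\bigcup_{A'}C_\alpha$. Its operator vanishes on $J$, and its vector $\delta$ is the indicator of $A'$. The stress $\sigma$ also has $Q_\sigma|_J=0$, and $\delta_\alpha(\sigma)=\alpha$. All these stresses occur in $\cT$ with $B=0$. Their $\kappa+1$ vectors $\delta$ are independent because $\Gamma$ has an edge. Hence
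\begin{equation}\label{eq:codim}
\dim U_0^\perp/U^\perp=\dim U/U_0\le|A|-\kappa-1.
\end{equation}

Choose a diagonal matrix $D$ with $P_\gamma DP_\alpha\ne0$ for every edge $\alpha\gamma$ of $\Gamma$. The matrix $P_\alpha Y_0$ is the part of $Y_0$ in the columns $C_\alpha$, so $DP_\alpha Y_0\in\RR^H$. If $\tau$ witnesses that $B\in U_0$, then $\dot SL=0$ and $\dot\mu$ vanishes on $C_\alpha$. Thus
\[
\langle Q_\tau W,DP_\alpha Y_0\rangle=\tr(\dot SWY_0^TP_\alpha D)=0,
\]
and the equation defining $\cT$ gives $\langle B,(S-\alpha)DP_\alpha Y_0\rangle=0$. So for every $t\in\RR^A$, the matrix
\[
\theta_t=\sum_\alpha t_\alpha(S-\alpha)DP_\alpha
\]
satisfies $\theta_tY_0\in U_0^\perp$. By \eqref{eq:codim}, the vectors $t$ with $\theta_t\in\Theta$ form a space of dimension at least $\kappa+1$. But \eqref{eq:symm} forces $t_\alpha=-t_\gamma$ on every edge of $\Gamma$, and these equations leave at most $\kappa$ dimensions. This is a contradiction.
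\end{proof}

\subsection{The criterion for a generic matrix}
\begin{thm}\label{thm:free}
Let $W\in\RR^{n\times r}$ be generic, let $G\subseteq[n]\times[r]$, and let $M=\RR^G$.
\begin{enumerate}
\item $f(G)=\max(\eps(G),0)$.
\item If $\eps(G)\ge0$, then $W$ has a real twin.
\item If $\eps(G)<0$, then $W$ has no twin. In this case a generic stress $\sigma=(S,\mu)$ has $Q_\sigma$ invertible, and no entry of $S$ is zero.
\end{enumerate}
\end{thm}
\begin{proof}
Applying \eqref{eq:lower} and Lemma~\ref{lem:rho} to the graphs $G\cap\lambda$ gives $f(G)\ge\eps(G)$. Suppose $W$ has a twin, and let $H$ be the union of the supports of $W-W'$ over all twins $W'$. Then $H$ is mobile and has the same twins as $G$. Propositions~\ref{prop:ferrers} and~\ref{prop:components} give an admissible $\lambda\supseteq H$ with
\[
0\le f(G)=f(H)=\nu(H)-\rho(\lambda)\le\eps(G).
\]
If there is no twin, then $f(G)=0$. This proves (1) and the first claim of (3).

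If $\eps(G)>0$, then (2) follows from the constant rank theorem. Suppose $\eps(G)=0$, and choose an admissible $\lambda$ such that $H=G\cap\lambda$ has $\nu(H)=\rho(\lambda)$. Since $f(H)=0$, inequality \eqref{eq:lower} gives $\rk_0(H)=\rho(\lambda)$. Apply Lemma~\ref{lem:stress} to $F_0$ and $\RR^H$. The generic stress $S$ has $SW=0$ on $\lambda$. At a corner $(a,b)$, it maps the span of $w_1,\dots,w_b$ into a space of dimension $n-a<\min(b,n)$. So $L=\ker S$ is nonzero.

Let $C$ be the set of columns meeting $H$, with one column of each component removed. Define $\psi:K\to\Sym^2L\oplus\RR^C$ by taking $F(W+Y)-F(W)$ and dropping the norm coordinates outside $C$. By Lemma~\ref{lem:stress}(2) and (3),
\[
\dim K-\dim\Sym^2L=|H|-\rk_0(H)=b(H)-c(H)=|C|.
\]
The stresses attached to the components of $H$ show that the dropped coordinates vanish whenever $\psi$ does, and likewise for $d\psi_0$. So $d\psi_0$ is injective, and a nonzero zero of $\psi$ gives a real twin. The first component of $\psi(Y)$ has trace $\|W+Y\|^2-\|W\|^2$, so $\psi$ is proper and not surjective. Lemma~\ref{lem:parity} proves (2).

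Finally let $\eps(G)<0$, and apply Lemma~\ref{lem:stress} to $F$ and $\RR^G$. If $J\ne0$, then Lemma~\ref{lem:parity} applies in the same way to the map $K\to F(J,J)$ given by $Y\mapsto F(W+Y)-F(W)$. It produces a twin, which is impossible. So $Q_\sigma$ is invertible. Then every $\tau$ occurs in $\cT$, so no entry of $S$ vanishes identically on $\mathcal B$.
\end{proof}

\section{Completing a generic finite unit norm tight frame}\label{sec:tight}
A funtf is far from being a generic matrix. We now show that its twins can be deformed to twins of a generic matrix, unless they come from changing signs of rows and columns.

\subsection{Scaling the columns}
For $C\subseteq[r]$, let $\Sigma_C\subseteq\CC^{n\times r}$ be defined by $\langle w_j,w_j\rangle=1$ for $j\notin C$. Put $\Sigma=\Sigma_\emptyset$.

\begin{lemma}\label{lem:scale}
Let $G,P\subseteq[n]\times[r]$ and $f\ge0$. Suppose a generic $W\in\Sigma$ has an $f$-dimensional family of twins $W'$ for $G$ with $w'_{ij}=-w_{ij}$ on $P$. Then so does a generic $W\in\CC^{n\times r}$.
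\end{lemma}
\begin{proof}
Let $\cZ$ be an irreducible variety of such pairs $(W,W')$ that dominates $\Sigma$ and has dimension $nr-r+f$. Write $W=A+Y$ and $W'=A-Y$. The equation $F(W)=F(W')$ says that $F(A,Y)=0$. For $D=\diag(t_1,\dots,t_r)$ we have $F(AD,YD^{-1})=F(A,Y)$. So
\[
\Psi(W,W',D)=(AD+YD^{-1},\,AD-YD^{-1})
\]
is again a pair of twins with opposite entries on $P$.

Put $g_j=\langle a_j,a_j\rangle$, so that $\langle y_j,y_j\rangle=1-g_j$. Column $j$ of $AD+YD^{-1}$ has unit norm exactly when
\[
(t_j^2-1)(g_jt_j^2+g_j-1)=0.
\]
Either $g_j=1/2$ on all of $\cZ$, or $g_j\neq1/2$ at a generic point. In both cases, near that point and near $t_j=1$, the only solution is $t_j=1$. So $\Psi$ has an isolated point in one of its fibers, and its first component has a fiber of local dimension $f$. The source of $\Psi$ has dimension $nr+f$. Hence its image has that dimension and dominates $\CC^{n\times r}$.
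\end{proof}

The next two subsections share the following setting. Let $n\ge3$ and $r\ge n+2$, and let $W\in\Xnr$ be generic. Assume that $\eps(G_E)\le0$ and that $W$ has a twin. Let $f$ be the dimension of the fiber of $\pi_E$ through $W$.

Choose a point $W'\ne W$ that is generic over $\overline{\QQ(W)}$ on a component of this fiber. Counting transcendence degrees shows that $W'$ is generic in $\Xnr$. So $\pi_E$ is a submersion onto its image at both $W$ and $W'$. Near $(W,W')$, the variety $\cZ$ of pairs in $\Xnr^2$ that agree on $E$ is therefore smooth of dimension $\dim\Xnr+f$. Its tangent space is
\begin{equation}\label{eq:tangent}
\{(B,B')\in T_W\Xnr\times T_{W'}\Xnr: B\text{ and }B'\text{ agree on }E\},
\end{equation}
and $(W,W')$ is a generic point of its component.

Put $Y=W-W'$. We replace $G_E$ by the support $G$ of $Y$. This does not change $f$, nor $\cZ$ near $(W,W')$. It does not increase $\eps$, and it preserves connectivity of $E$. Call a column \emph{thin} if it contains at most one cell of $G$.

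\subsection{Many thin columns}
\begin{prop}\label{prop:thin}
Suppose there are at least $2n+2$ thin columns. Then $f=0$, and either $\eps(G)=0$ or $E$ is disconnected.
\end{prop}
\begin{proof}
Let $C$ be the set of thin columns, and let $G'$ be the part of $G$ outside $C$. By Lemma~\ref{lem:columns}, the columns outside $C$, together with any $n+1$ columns in $C$, are generic unit vectors.

A flex of $W$ vanishes on $C$, because its columns are orthogonal to those of $W$. Scaling columns as in Lemma~\ref{lem:scale} turns it into a flex of a generic matrix. So $f=0$ by Theorem~\ref{thm:free}(1). From now on assume that $\eps(G)<0$.

For $j\in C$ we have $w_j'=D_jw_j$, where $D_j$ is the identity or changes the sign of one coordinate. We claim that all $D_j$ are equal. Let $\Bbbk$ be the algebraic closure of the field generated by the columns of $W$ outside $C$. Stresses are unchanged by scaling columns, and $\mu_j$ can always be chosen to meet the stress condition in a thin column. So Theorem~\ref{thm:free}(3), applied to $G'$, gives a stress $\sigma=(S,\mu)$ of $W$ such that all entries of $S$ are nonzero elements of $\Bbbk$.

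The matrix $Q_\sigma W$ is supported on $E$ and is orthogonal to $T_W\Xnr$. The tangent spaces at $W$ and $W'$ have the same image under $\pi_E$, so this matrix is also orthogonal to $T_{W'}\Xnr$. Hence $Q_\sigma W=Q_{\sigma'}W'$ for some $\sigma'=(S',\mu')$. For $j\in C$, the $j$th column of $Q_\sigma W$ is fixed by $D_j$. Therefore
\[
T_jw_j=0,\qquad\text{where }T_j=S-D_jS'D_j-(\mu_j-\mu_j')\Id_n .
\]
Let $T_k$ have the least rank $q$ among these matrices, and put $\Delta_j=D_jD_k$. Then $T_j$ differs from $S-\Delta_j(S-T_k)\Delta_j$ by a scalar matrix. Since $T_j$ is singular, its entries are algebraic over $\Bbbk(T_k)$.

The field $\Bbbk(T_k)$ has transcendence degree at most $qn$ over $\Bbbk$. Each unit vector $w_j\in\ker T_j$ has transcendence degree at most $n-q-1$ over $\Bbbk(T_k)$. Using $n+1$ thin columns gives
\[
(n+1)(n-1)\le qn+(n+1)(n-q-1),
\]
so $q=0$. Now every $T_j$ is defined over $\Bbbk$ and kills a unit vector that is generic over $\Bbbk$. Hence $T_j=0$, and $S-\Delta_jS\Delta_j$ is scalar. As $S$ has no zero entry, $\Delta_j=\pm\Id_n$. As $n\ge3$, we get $D_j=D_k$, which proves the claim.

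If $D_k=\Id_n$, then $G=G'$ involves only generic unit columns. Lemma~\ref{lem:scale} gives a twin of a generic matrix, contrary to Theorem~\ref{thm:free}(3). So $D_k$ changes the sign of some row $i$. Let $C_0$ be the set of columns in which row $i$ is known; it is disjoint from $C$. If $C_0$ is empty, then $E$ is disconnected, so assume it is not.

The funtf $D_kW'$ agrees with $W$ on $C$. It is a twin of $W$ for the graph $\widehat G=G'\cup(\{i\}\times C_0)$, with opposite entries on $\{i\}\times C_0$. By Lemma~\ref{lem:scale}, a generic real matrix $V$ has such a twin $V'$. This is also a twin for the enlarged bilinear map
\[
\widehat F(Z,Z')=\bigl(F(Z,Z'),\,(z_{ij}z'_{ij})_{j\in C_0}\bigr).
\]
Apply Lemma~\ref{lem:stress} to $\widehat F$ and $\RR^{\widehat G}$ at $V$. A stress consists of a stress $(S,\mu)$ of $V$ for $G'$, together with uniquely determined numbers $\eta_j$ for $j\in C_0$. Its operator acts on column $j$ by $S-\mu_j+\eta_je_ie_i^T$, where $\eta_j=0$ outside $C_0$. For a generic stress, each $S-\mu_j$ is invertible by Theorem~\ref{thm:free}(3). So $J$ is a sum of at most one line for each $j\in C_0$.

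By Lemma~\ref{lem:stress}(3), the parts $Z_j$ of $V-V'$ in the columns $j\in C_0$ form a basis of $J\otimes\CC$. The $(i,j)$ entry of $Z_j$ is $2v_{ij}$. By Lemma~\ref{lem:stress}(2), $\widehat F(Z_j)$ is a linear combination of the vectors $\widehat F(V,Z_l)$, $l\in C_0$. Comparing the added coordinates gives $\widehat F(Z_j)=2\widehat F(V,Z_j)$. So the nonzero column $z$ of $Z_j$ satisfies $zz^T=v_jz^T+zv_j^T$, and hence $z=2v_j$.

Thus every column in $C_0$ lies entirely in $\widehat G$, and its only known entry is in row $i$. Row $i$ and the columns $C_0$ form a component of $E$, so $E$ is disconnected.
\end{proof}

\subsection{Few thin columns}
\begin{prop}\label{prop:thick}
Suppose there are at most $2n+1$ thin columns. Then $r\le\binom{n+1}2+2n$. If also $r\ge22n$, then a generic point of $\CC^{n\times r}$ has an $f$-dimensional family of twins for $G$.
\end{prop}
\begin{proof}
Apply the inequality $\eps(G)\le0$ to the full diagram, and to diagrams made of two full rows. This gives
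\begin{equation}\label{eq:sparse}
|G|-b(G)<\tbinom{n+1}2,
\end{equation}
and shows that any two rows are both unknown in at most $2n-2$ columns. The first claim follows from \eqref{eq:sparse}. Now let $r\ge22n$. The first claim then forces $n\ge39$.

\emph{Step 1: choosing columns.} Let $C_1$ be the set of columns that contain between $2$ and $n/2-1$ cells of $G$. By \eqref{eq:sparse}, at most $n(n+1)/(n-3)<n+5$ columns contain more. So $|C_1|\ge19n-5$. For $j\in C_1$, the vectors $w_j$ and $y_j$ are independent. For $C\subseteq C_1$ put
\[
N_C=\{B\text{ supported on the columns }C: F(Y,B)=0\},\qquad T_C=N_C\cap T_W\Xnr .
\]
Then $(n-2)|C|-n(n+1)\le\dim T_C\le(n-2)|C|$. Among the sets $C\subseteq C_1$ that maximize $\dim T_C-n|C|/2$, fix a minimal one. Comparing it with $C_1$ gives
\[
|C_1|-|C|\le\frac{2n(n+1)}{n-4}<2n+12,
\]
so $|C|\ge17n-16$.

\emph{Step 2: $F(T_C,T_C)=\cP_C$.} Let $(S,\mu)$, with $\mu\in\CC^C$, vanish on $F(T_C,T_C)$. That is, the quadratic form
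\[
h(B)=\sum_{j\in C}\langle b_j,(S-\mu_j)b_j\rangle
\]
vanishes on $T_C$. We must show that $S-\mu_j=0$ for all $j\in C$.

Let $R\subseteq\CC^n$ be a three-dimensional subspace that is generic over all the data. Let $R_j$ be the line $R\cap\{w_j,y_j\}^\perp$. If the columns of $B$ lie in $R$, then $F_0(W,B)$ and $F_0(Y,B)$ each lie in a fixed space of dimension $3n-3$. So $T_C$ meets $\bigoplus_{j\in C}R_j$ in codimension at most $6n-6$. The restriction of $h$ to this sum is therefore a diagonal form of rank at most $12n-12$. By genericity of $R$, there are at least $5n-4$ columns $j\in C$ for which the form of $S-\mu_j$ vanishes on $\{w_j,y_j\}^\perp$. Call these columns \emph{null}.

For a null column, $S-\mu_j$ has rank at most $4$. Since $n>8$, all null columns have the same $\mu_j$. Subtracting this value from $S$ and from every $\mu_j$, we may assume it is zero. We claim that $S=0$.

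If $S$ has rank $3$ or $4$, then a subspace on which its form vanishes has codimension at least two, even after adding $\ker S$ to it. So $\ker S\subseteq\{w_j,y_j\}^\perp$, and $w_j\in\operatorname{im}S$, for every null column. This contradicts Theorem~\ref{thm:known}.

If $S$ has rank $1$ or $2$, then its form is a product $\langle v,\cdot\rangle\langle v',\cdot\rangle$. For each null column, $v$ or $v'$ lies in the span of $w_j$ and $y_j$. Consider the columns with $v=s_jw_j+t_jy_j$. At most one has $s_j\ne0$: two such columns would share two known rows, on which they would give a vanishing $2\times2$ minor of $W$, contrary to Lemma~\ref{lem:columns}. At most $2n-2$ have $s_j=0$, since these all have the same unknown rows, and at least two of them. The same holds for $v'$. So there are at most $4n-2<5n-4$ null columns, a contradiction.

Thus $S=0$. Let $C'$ be the support of $\mu$. The projection of $T_C$ to the columns $C'$ is isotropic for a nondegenerate form on $\CC^{n\times C'}$. Hence $\dim T_{C\setminus C'}\ge\dim T_C-n|C'|/2$. By the choice of $C$, the set $C'$ is empty.

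\emph{Step 3: $F(W,N_C)=\cP_C$.} Consider the map on $\cZ$ that records $W-W'$ and the columns of $W$ outside $C$. It has constant rank near our generic point. By \eqref{eq:tangent}, its fiber there has tangent space $\{(B,B):B\in T_C\}$. So each $B\in T_C$ is the velocity of a curve $B(t)\in N_C$ with $B(0)=0$ and $W+B(t)\in\Xnr$. Differentiating twice gives $F(B)=-F(W,\ddot B(0))$. Hence $F(W,N_C)$ contains $F(T_C,T_C)$, and Step 2 applies.

\emph{Step 4: deforming the pair.} The spaces $N_C$ form a vector bundle on $\cZ$ near the generic point. Choose local sections $B_1,\dots,B_m$ such that the vectors $F(W,B_k)$ are a basis of $\cP_C$. The map
\[
(W,W',t)\longmapsto\Bigl(W+\sum\nolimits_kt_kB_k,\ W'+\sum\nolimits_kt_kB_k\Bigr)
\]
takes values in pairs of twins. It is an immersion at our point with $t=0$. Its first component is a submersion to $\Sigma_C$ there, because $T_W\Sigma_C=\{B:F(W,B)\in\cP_C\}$. So every point of $\Sigma_C$ near $W$ has an $f$-dimensional family of twins. These include generic points of $\Sigma$, and Lemma~\ref{lem:scale} finishes the proof.
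\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b).

We show that (b) implies (c) for all $r\ge n+2$. If $E$ is disconnected, change the signs of the rows and columns in one of its components. This preserves the known entries and gives a second real completion. If $W$ has a nonzero flex, then the constant rank theorem gives infinitely many real completions.

So suppose that $W$ has no nonzero flex and $\eps(G_E)\ge0$. Take generic real matrices $W_k\to W$. By Theorem~\ref{thm:free}(2) they have real twins $W_k'$. These are bounded, so a subsequence converges to a real completion $W'$ of $\pi_E(W)$. We have $F(W_k+W_k',W_k-W_k')=0$. If $W'=W$, then a limit point of $(W_k-W_k')/\|W_k-W_k'\|$ is a nonzero flex of $W$. Hence $W'\ne W$, and (b) fails.

Now assume the bound on $r$. Suppose that $\eps(G_E)\le0$ and that $W$ has a twin. By Propositions~\ref{prop:thin} and~\ref{prop:thick} and Theorem~\ref{thm:free}, the fiber through $W$ is finite, and either $\eps(G_E)=0$ or $E$ is disconnected. In particular (c) implies (a). If $E$ contains $n+1$ complete columns, the same conclusions follow for every $r\ge n+2$ from Lemmas~\ref{lem:columns} and~\ref{lem:scale} and Theorem~\ref{thm:free}.

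Finally, the dimension of the fiber is the nullity of the family of vectors $F(W,e_ie_j^T)$, $(i,j)\in G_E$. A subfamily that is dependent for a generic matrix is dependent for $W$. The previous paragraph, applied to subgraphs of $G_E$, gives the converse. So the nullity is the same as for a generic matrix, and it equals $\max(\eps(G_E),0)$ by Theorem~\ref{thm:free}(1).
\end{proof}

\section{Projections of degree one}\label{sec:degree}
In dimension three the diagrams can be removed from the criterion.

\begin{cor}
Let $r\ge13$. The projection $\pi_E$ of $X_{3,r}$ is birational onto its image if and only if $E$ is connected and $G_E$ has cycle rank at most two.
\end{cor}
\begin{proof}
If $\beta(G_E)\ge3$, then $G_E$ meets $a\in\{2,3\}$ rows. The diagram made of these full rows has $\rho=a+3\le\nu(G_E)$, so $\eps(G_E)\ge0$.

Conversely, let $\beta(G_E)\le2$, and suppose $\nu(G_E\cap\lambda)\ge\rho(\lambda)$ for an admissible $\lambda$. Then $\beta(G_E\cap\lambda)\ge\rho(\lambda)-a(\lambda)$. If $\lambda_2\le1$, then $\lambda$ has no cycle, which forces $\lambda_1=1$ and $G_E\cap\lambda=K_{3,1}$. If $\lambda_2\ge2$, we get $\lambda_1=2$ and $G_E\cap\lambda=K_{3,2}$. In both cases a column is entirely unknown, so $E$ is disconnected.
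\end{proof}

None of the degrees computed in \cite{BFR} for bases of $X_{3,r}$ equals one. The same is true in every dimension, and for long frames a single additional entry is enough.

\begin{cor}
Let $r\ge n+2>4$. No set of $\dim\Xnr$ entries identifies a generic funtf. If $r\ge\binom{n+1}2+2n+1$, then some set of $\dim\Xnr+1$ entries does.
\end{cor}
\begin{proof}
If $|E|=\dim\Xnr$, then $\nu(G_E)\ge|G_E|-r+1=\binom{n+1}2$. So $\eps(G_E)\ge0$, which proves the first claim.

For the second, build $G$ as follows. Give each pair of rows one column in which exactly that pair is unknown. Give the pairs $\{i,i+1\}$ with $i\le n-2$ a second such column. Put one unknown entry in each remaining column, using each of the rows $1,2,3$. The complement $E$ is connected and has $\dim\Xnr+1$ elements, and $\nu(G)=\binom{n+1}2-1$.

Let $\lambda$ be admissible. In its row order, let $s\le n$ be maximal such that $\lambda_i\ge n+1-i$ for all $i\le s$. If $s=n$, then $\rho(\lambda)>\nu(G)$. Otherwise put $b=\lambda_{s+1}\le n-s-1$. The first $s$ rows contribute $\binom{s+1}2+s(n-s)$ to $\rho(\lambda)$, while the part of $G$ in these rows has $\nu\le\binom{s+1}2$. This settles the case $b=0$.

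If $b\ge1$, then admissibility gives $\lambda_{s+2}=b$. Suppose $\lambda$ has $a$ nonempty rows below row $s$. They contribute at least $a+2b-2$ to $\rho(\lambda)$, and they raise $\nu(G\cap\lambda)$ by at most $a+b$. For $s\ge1$ we conclude that $\nu(G\cap\lambda)-\rho(\lambda)\le2-b-s(n-s)<0$. For $s=0$ and $b\ge2$ we have $\nu(G\cap\lambda)\le a+b-1<\rho(\lambda)$. For $s=0$ and $b=1$ we have $\nu(G\cap\lambda)\le2<n=\rho(\lambda)$. Hence $\eps(G)<0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
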